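\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\mer}{\mathcal{M}}
\newcommand{\lon}{\mathcal{L}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\title{Birationality for character varieties of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a cusped hyperbolic 3--manifold $M$ and any $n\ge 2$, we prove that restriction to the boundary maps the geometric component of the $PGL_n(\C)$--character variety birationally onto its image. The same is true for the adjoint groups of types $B$, $C$ and $G_2$, and for every irreducible subvariety through the geometric character. This extends theorems of Dunfield and of Klaff and Tillmann for $PSL_2(\C)$. The main step is a proof of Guilloux's conjecture that the volume of a representation stays away from its maximum at infinity in the character variety. The gap we obtain does not depend on $M$.
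\end{abstract}


\section{Introduction}

Suppose $M$ is an oriented, complete hyperbolic 3--manifold of finite volume with $h\ge 1$ cusps, and identify $\Gamma=\pi_1(M)$ with a lattice in $PSL_2(\C)$. Let $G$ be a complex semisimple group of adjoint type. The restriction to $\Gamma$ of the principal homomorphism $PSL_2(\C)\to G$ is the \emph{geometric representation} $\rho_0$. Denote its character by $\chi_0\in\X(M,G)$. Restricting to the cusp tori $T_1,\dots,T_h$ gives a morphism
$$r\colon \X(M,G)\to \X(\partial M,G)=\prod_{i=1}^h \X(T_i,G).$$
For $G=PGL_n(\C)$, the principal homomorphism is the irreducible representation $\pi_n$. In this case $\chi_0$ lies on a unique component, the \emph{geometric component}, which has dimension $(n-1)h$ by work of Menal-Ferrer and Porti \cite{mp}.

When $n=2$, the map $r$ has degree one on the geometric component. This is due to Dunfield \cite{du} for one cusp and to Klaff and Tillmann \cite{kt} in general; Agol and Vargas Pallete \cite{av} treat convex co-compact manifolds, again for $n=2$. The proofs in \cite{du,kt} rest on the Zariski density of the characters of hyperbolic Dehn fillings. For $n\ge3$ these characters lie in a proper subvariety. Guilloux \cite{gu} showed that birationality for all $n$ would follow from a conjecture about the volume function. We prove his conjecture and obtain:

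\begin{thm}\label{thm:main}
Let $M$ be an oriented, cusped hyperbolic 3--manifold of finite volume, and let $G$ be a complex semisimple group of adjoint type whose simple factors have type $A$, $B$, $C$ or $G_2$. If $Z\subseteq\X(M,G)$ is any irreducible subvariety containing $\chi_0$, then $r\colon Z\to\X(\partial M,G)$ is a birational isomorphism onto its image. In particular, this holds for the geometric component of $\X(M,PGL_n(\C))$ for every $n\ge2$.
\end{thm}

The group $H^1(M,\Z_n)$ acts on $\X(M,SL_n(\C))$ by twisting with $n$--th roots of unity. Let $\tilde\rho_0\colon\Gamma\to SL_n(\C)$ be the $(n-1)$--st symmetric power of a lift of $\Gamma$ to $SL_2(\C)$.

\begin{cor}\label{cor:sl}
Let $\widetilde Z\subseteq\X(M,SL_n(\C))$ be an irreducible subvariety containing the character of $\tilde\rho_0$. The degree of $r$ on $\widetilde Z$ is the number of classes in $H^1(M,\Z_n)$ that vanish on $\partial M$ and preserve $\widetilde Z$. It divides $n^{-h}|H^1(M,\Z_n)|$, and so equals one if $M$ is a link complement in $S^3$.
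\end{cor}

A representation $\rho\colon\Gamma\to PGL_n(\C)$ has a volume $\Vol(\rho)$, also called its Borel invariant. Bucher, Burger and Iozzi \cite{bbi} proved that $\Vol(\rho)\le\Vol(\rho_0)=\binom{n+1}{3}\Vol(M)$, with equality only for conjugates of $\rho_0$. Since the character variety is not compact, this leaves open what happens when equality nearly holds.

\begin{thm}\label{thm:gap}
For each $n\ge2$ there is a constant $\varepsilon_n>0$ such that the following hold for every oriented, complete hyperbolic 3--manifold $M$ of finite volume, closed or cusped.
\begin{enumerate}
\item There is a compact subset of $\Hom(\Gamma,PGL_n(\C))$ containing a conjugate of every $\rho$ with $\Vol(\rho)\ge\Vol(\rho_0)-\varepsilon_n$.
\item If $\Vol(\rho_k)\to\Vol(\rho_0)$, then $g_k\rho_kg_k^{-1}\to\rho_0$ for some $g_k\in PGL_n(\C)$.
\end{enumerate}
\end{thm}

The second part, restricted to the geometric component, is Conjecture~1 of \cite{gu}. Francaviglia and Savini \cite{fs} proved it for $n=2$ using natural maps. For general $n$, Savini \cite{sa} proved it for finite index subgroups of the reflection group of the regular ideal tetrahedron, assuming that the representations have boundary maps with values in the flag variety. The first part says that the volume at an ideal point misses the maximum by at least $\varepsilon_n$. The independence of $M$ appears to be new even for $n=2$.

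As in Thurston's proof of Mostow rigidity \cite{th}, and in \cite{bbi,sa}, we study how a boundary map acts on regular ideal tetrahedra (\S\ref{sec:volume}). If the volume is nearly maximal, then most of them are sent to nearly maximal quadruples of flags, and these are described in \S\ref{sec:flags}. Savini propagates this information across one tiling by regular tetrahedra, which requires $\Gamma$ to preserve the tiling. Our new ingredient is the stability result of \S\ref{sec:stability}, which involves no lattice. With one vertex at infinity, each simple root turns the boundary map into a function on the plane that nearly preserves equilateral triangles. We show that such a function is nearly affine, and that these functions control the whole map. In \S\ref{sec:differential}, the variation formula of Pitsch and Porti \cite{pp} shows that the volume is constant on generic fibres of $r|_Z$. The main results are assembled in \S\ref{sec:proofs}, where the passage from Theorem~\ref{thm:gap} to birationality follows Guilloux's argument.

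We do not know whether Theorem~\ref{thm:main} holds for the remaining types $D_m$ ($m\ge4$), $F_4$, $E_6$, $E_7$ and $E_8$. Our proof needs a sharp upper bound for the volume. We obtain it from a representation of $G$ that remains irreducible on the principal subgroup, and these types have no such non-trivial representation. For type $D$, the value of the relevant Gromov norm is the subject of a conjecture of De la Cruz Mengual \cite{dm}.


\section{Volume of representations}\label{sec:volume}

This section collects what we use from \cite{bbi}. Until \S\ref{sec:proofs}, we write $G=PGL_n(\C)$, $H=PSL_2(\C)$ and $d_n=\binom{n+1}{3}$.

Let $\vol(\xi_0,\dots,\xi_3)$ be the signed volume of the ideal tetrahedron with vertices $\xi_i\in\PP^1=\C\cup\{\infty\}$. It is a continuous function of the cross-ratio in $\PP^1$, and attains its maximum $v_3$ only at positively oriented regular tetrahedra. Fix $\omega=e^{\pm i\pi/3}$ so that $\vol(\infty,0,1,\omega)=v_3$. Note that $\omega+\bar\omega=1$.

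Let $\F$ be the variety of complete flags $F=(F^0\subset F^1\subset\dots\subset F^n)$ in $\C^n$. Viewing $\C^n$ as the space of binary forms of degree $n-1$, let $\nu(\xi)^j$ consist of the forms vanishing to order at least $n-j$ at $\xi$. This defines the $\pi_n$--equivariant \emph{Veronese map} $\nu\colon\PP^1\to\F$.

Given flags $F_0,\dots,F_3$ and an index $J=(j_0,\dots,j_3)$ with $0\le j_i\le n$, put
$$W_J=F_0^{j_0}+F_1^{j_1}+F_2^{j_2}+F_3^{j_3},\qquad |J|=j_0+j_1+j_2+j_3.$$
The quadruple is \emph{generic} if $\dim W_J=\min(|J|,n)$ for all $J$. The Veronese images of four distinct points are generic. Let $e_0,\dots,e_3$ be the standard basis of $\Z^4$. Call $J\in\{0,\dots,n-1\}^4$ \emph{active} if $W_{J+e_0+e_1+e_2+e_3}/W_J$ is two-dimensional and the spaces $W_{J+e_i}/W_J$ are four distinct lines in it. The cocycle of Goncharov \cite{go}, as extended to all quadruples in \cite{bbi}, is
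$$B_n(F_0,\dots,F_3)=\sum_{J\text{ active}}\vol\big(W_{J+e_0}/W_J,\dots,W_{J+e_3}/W_J\big).$$
For a generic quadruple, the active indices are the $d_n$ indices with $|J|=n-2$. Hence $B_n$ is continuous on the open set of generic quadruples.

\begin{thm}[Bucher--Burger--Iozzi \cite{bbi}]\label{thm:cocycle}
The function $B_n$ is a $G$--invariant, alternating Borel cocycle on $\F^4$. It satisfies $|B_n|\le d_nv_3$ and $B_n(\nu(\xi_0),\dots,\nu(\xi_3))=d_n\vol(\xi_0,\dots,\xi_3)$.
\end{thm}

The volume of $\rho\colon\Gamma\to G$ is obtained by pulling back the bounded cohomology class of $B_n$ and evaluating it on the fundamental class of $M$, relative to the cusps. It is invariant under conjugation. We only use it through the two formulae below.

By a \emph{field} we mean a Borel map $\xi\mapsto\mu_\xi$ from $\PP^1$ to the probability measures on $\F$, taken up to null sets. Elements $g\in G$ and $q\in H$ act on fields by $(g\mu)_\xi=g_*\mu_\xi$ and $(q^*\mu)_\xi=\mu_{q\xi}$. A field is \emph{$\rho$--equivariant} if $\gamma^*\mu=\rho(\gamma)\mu$ for all $\gamma\in\Gamma$. Every $\rho$ has an equivariant field, since $\Gamma$ acts amenably on $\PP^1$. Normalise the Haar measure of $H$ so that $\Gamma\backslash H$ has measure $\Vol(M)$; this normalisation is independent of $\Gamma$.

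\begin{pro}[Bucher--Burger--Iozzi \cite{bbi}]\label{pro:formulae}\
\begin{enumerate}
\item Suppose $M$ is cusped, and let $\mathcal C\subset\PP^1$ be the set of parabolic fixed points. There is a finite formal linear combination of quadruples in $\mathcal C$ with the following property. For every $\rho$ and every $\rho$--equivariant map $\varphi\colon\mathcal C\to\F$, the value of $\varphi^*B_n$ on this combination is $\Vol(\rho)$.
\item If $\mu$ is a $\rho$--equivariant field and $\xi_0,\dots,\xi_3\in\PP^1$ are distinct, then
$$\int_{\Gamma\backslash H}\Big(\int_{\F^4}B_n\; d\mu_{q\xi_0}\cdots d\mu_{q\xi_3}\Big)\,dq=\Vol(\rho)\,\vol(\xi_0,\dots,\xi_3).$$
\end{enumerate}
\end{pro}

The second formula is the transfer formula of \cite[Propositions 26 and 28]{bbi}; see \cite{bi} for pullbacks by measure-valued maps. Its validity for every quadruple follows from its validity for almost every quadruple, since both sides are $H$--invariant cocycles and $H$ is transitive on triples of distinct points.

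Define the \emph{defect} of an arbitrary field $\mu$ to be the non-negative function on $H$ given by
$$\delta_\mu(q)=d_nv_3-\int_{\F^4}B_n\;d\mu_{q\infty}\,d\mu_{q0}\,d\mu_{q1}\,d\mu_{q\omega}.$$
Then $\delta_{g\mu}=\delta_\mu$ and $\delta_{a^*\mu}(q)=\delta_\mu(aq)$ for $g\in G$ and $a\in H$. If $\mu$ is $\rho$--equivariant, then
\begin{equation}\label{eq:defect}
\int_{\Gamma\backslash H}\delta_\mu=v_3\big(\Vol(\rho_0)-\Vol(\rho)\big).
\end{equation}

\begin{lem}\label{lem:continuous}
If $M$ is cusped, then $\Vol$ is continuous at $\rho_0$.
\end{lem}

\begin{proof}
Let $\rho_k\to\rho_0$. For large $k$, the representation $\rho_k$ lifts to $SL_n(\C)$, because $\rho_0$ does. The image of each peripheral subgroup therefore fixes a flag, and there is a $\rho_k$--equivariant map $\varphi_k\colon\mathcal C\to\F$. For $c\in\mathcal C$, the image under $\rho_0$ of the stabiliser of $c$ contains a regular unipotent element, so $\nu(c)$ is the only flag it fixes. By compactness, $\varphi_k(c)\to\nu(c)$. Now apply Proposition~\ref{pro:formulae}(1). Quadruples with a repeated point contribute zero, and the others converge to generic quadruples, where $B_n$ is continuous.
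\end{proof}


\section{Nearly maximal quadruples of flags}\label{sec:flags}

The two lemmas of this section are contained in \cite{sa}, building on the analysis of maximal quadruples in \cite{bbi}. We include short proofs.

\begin{lem}\label{lem:active}
A quadruple of flags has at most $d_n$ active indices. If it has exactly $d_n$, then it is generic.
\end{lem}

\begin{proof}
To an active index $J$ associate the numbers
$$a=\dim F_0^{j_0},\qquad b=\dim(F_0^{j_0}+F_1^{j_1}),\qquad c=\dim(F_0^{j_0}+F_1^{j_1}+F_2^{j_2}).$$
Then $0\le a\le b\le c\le n-2$, and there are $d_n$ such triples. We claim that the triple determines $J$. Clearly $j_0=a$. Since $F_1^{j_1+1}\not\subseteq W_J$, the number $j_1$ is the largest $j$ with $\dim(F_0^{j_0}+F_1^j)=b$. Likewise $c$ determines $j_2$. Finally, if $m>0$, then $F_0^{j_0+1}$ and $F_1^{j_1+1}$ together span at most a line modulo $W_{J+me_3}$. So $J+me_3$ is not active. This proves the claim and the bound.

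Suppose there are $d_n$ active indices, so that every triple occurs. We use induction on $n$, the case $n=2$ being clear. The $n-1$ triples $(0,0,c)$ come from active indices $(0,0,j_2,j_3)$. These have distinct values of $j_3$, because two active indices never differ in only one coordinate. As $j_3\le n-2$, one of them has $j_3=n-2$. For this index $W_J=F_3^{n-2}$, and therefore $F_0^1\not\subseteq F_3^{n-1}$. By symmetry, $F_0^1\not\subseteq F_i^{n-1}$ for $i=1,2,3$.

The images of $F_0^{j+1},F_1^j,F_2^j,F_3^j$ for $0\le j\le n-1$ thus form four complete flags in $\C^n/F_0^1$. There are $d_{n-1}$ active indices $J$ with $j_0\ge1$, and for each of them $J-e_0$ is active for the quotient flags. By induction the quotient flags are generic, so $\dim W_J=\min(|J|,n)$ whenever $j_0\ge1$. By symmetry, this holds for all $J$.
\end{proof}

\begin{lem}\label{lem:nearly}
Let $(\xi_0,\dots,\xi_3)$ be a positively oriented regular tetrahedron, and suppose that $B_n(F_{0,k},\dots,F_{3,k})\to d_nv_3$. Then there are $g_k\in G$ such that $g_kF_{0,k}=\nu(\xi_0)$ and $g_kF_{i,k}\to\nu(\xi_i)$ for all $i$.
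\end{lem}

\begin{proof}
Call $(\nu(\xi_0),\dots,\nu(\xi_3))$ the model. We suppress $k$, and say that a subspace \emph{converges} if it tends to the corresponding subspace of the model. By Lemma~\ref{lem:active}, the quadruples are generic for large $k$, and each of the $d_n$ terms of $B_n$ tends to $v_3$. Each term of the model equals $v_3$ by Theorem~\ref{thm:cocycle}. So for $|J|=n-2$, the cross-ratio of the four hyperplanes $W_{J+e_i}$ containing $W_J$ tends to that of the model. Hence:
\begin{itemize}
\item[$(*)$] if $|J|=n-2$ and three of the hyperplanes $W_{J+e_i}$ converge, then so does the fourth.
\end{itemize}
By genericity, the lines $F_0^j\cap F_1^{n+1-j}$ for $1\le j\le n$ and $F_2^1$ form a projective frame. So we may apply elements of $G$ to make $F_0$, $F_1$ and $F_2^1$ equal to those of the model.

We show that every hyperplane $W_L$, with $L=(l_0,\dots,l_3)$ and $|L|=n-1$, converges. The induction is on the level $l_2+l_3$. The hyperplanes with $(l_2,l_3)=(0,0)$ or $(1,0)$ are constant. Suppose that those of level $m$ converge. If $|J|=n-2$ and $J$ has level $m$, then $W_J=W_{J+e_0}\cap W_{J+e_1}$ converges, since the limiting hyperplanes are distinct. Let $L$ have level $m+1$. If $l_2,l_3\ge1$, then $W_L=W_{L-e_2}+W_{L-e_3}$ converges, since the limits of the summands are distinct subspaces of codimension two. If $l_3=0$ and $m\ge1$, apply $(*)$ to $J=L-e_2$. If $l_2=0$, apply $(*)$ to $J=L-e_3$. In both cases the other three hyperplanes have already been treated.

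In a generic quadruple, $F_i^j$ is the intersection of the hyperplanes $W_L$ with $l_i\ge j$, for $1\le j\le n-1$. So any subsequential limit of $F_i^j$ is contained in $\nu(\xi_i)^j$, and hence equals it.
\end{proof}


\section{Stability of the Veronese map}\label{sec:stability}

Let $I=[0,1]$. Every field $\mu$ has a \emph{parametrisation}: a Borel map $\varphi\colon\PP^1\times I\to\F$ such that $\varphi(\xi,\cdot)$ pushes Lebesgue measure forward to $\mu_\xi$. For this reason we work with functions on $\Omega=\C\times I$.

A \emph{triangle} is a triple of points $p_i=(x_i,u_i)\in\Omega$, $i=1,2,3$, with
$$x_3=x_1+\omega(x_2-x_1)=\bar\omega x_1+\omega x_2.$$
Triangles are parametrised by $u_1,u_2,u_3$ and any two of the $x_i$, and carry Lebesgue measure in these coordinates. For fixed $x_3$, the map $x_1\mapsto x_2=\bar\omega x_3-\bar\omega^2x_1$ is an isometry of $\C$.

\begin{lem}\label{lem:planar}
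Let $\psi_k\colon\Omega\to\C$ be measurable functions. Suppose that, for almost every triangle, $\psi_k(p_1)\ne\psi_k(p_2)$ for all large $k$ and
\begin{equation}\label{eq:ratio}
\frac{\psi_k(p_3)-\psi_k(p_1)}{\psi_k(p_2)-\psi_k(p_1)}\longrightarrow\omega .
\end{equation}
Then, along a subsequence, there are $a_k\in\C^*$ and $b_k\in\C$ such that $a_k\psi_k(x,u)+b_k\to x$ almost everywhere.
\end{lem}

\begin{proof}
The hypothesis is unchanged by composing each $\psi_k$ with an invertible affine map. Write $D_R=\{|x|<R\}\times I$, so that $D_1$ has measure $\pi$.

\emph{Normalisation.} Call a closed disc $\Delta\subset\C$ \emph{heavy} for $\psi_k$ if $D_1\cap\psi_k^{-1}(\Delta)$ has measure at least $0.9\pi$. Let $r_k<\infty$ be the infimum of the radii of heavy discs. If $r_k=0$, then $\psi_k$ is constant on a subset of $D_1$ of measure at least $0.9\pi$. This happens for only finitely many $k$, since the set of pairs in $D_1\times D_1$ with $\psi_k(p_1)=\psi_k(p_2)$ has measure tending to zero. We may therefore assume that $r_k=1/2$ and that the unit disc is heavy.

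\emph{Boundedness.} We claim that for each $R$ there is $C_R$ such that $|\psi_k|\le C_R$ on $D_R$, outside a set whose measure tends to zero.

Suppose that $|\psi_k|\le C$ on sets $E_k\subseteq D_R$. Suppose also that there are $R',c>0$ such that, for large $k$ and every $x_3$ with $|x_3|<R'$, the set of $(x_1,u_1,u_2)$ with $p_1,p_2\in E_k$ has measure at least $c$. If $p_3\in D_{R'}$ and $|\psi_k(p_3)|>4C$, then all these triangles satisfy
$$|\psi_k(p_3)-\psi_k(p_1)|>\tfrac32\,|\psi_k(p_2)-\psi_k(p_1)|.$$
By (\ref{eq:ratio}), the triangles in a bounded region that satisfy this inequality have measure tending to zero. By Fubini's theorem, the claim holds for $R'$ with $C_{R'}=4C$.

Apply this first with $R=C=1$, $R'=1/10$ and $E_k=D_1\cap\{|\psi_k|\le1\}$. If $|x_3|<1/10$ and $|x_1|<9/10$, then $|x_2|<1$, so we may take $c=0.81\pi-0.2\pi$. Next suppose that the claim holds for some $R$. Take $E_k=D_R\cap\{|\psi_k|\le C_R\}$ and $R'=3R/2$. For $|x_3|<R'$, the set of $x_1$ with $|x_1|,|x_2|<R$ contains a disc of radius $R/4$. The measure of $D_R\setminus E_k$ tends to zero, so a suitable $c$ exists. The claim follows by iteration.

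\emph{Compactness.} Fix $R$. Let $\tilde\psi_k$ equal $\psi_k$ where $|\psi_k|\le C_{R+1}$, and zero elsewhere. On the set of triangles with $|x_3|<R$ and $|x_1|<1$, the functions
$$\tilde\psi_k(p_3)-\bar\omega\,\tilde\psi_k(p_1)-\omega\,\tilde\psi_k(p_2)$$
are uniformly bounded. They tend to zero in measure by (\ref{eq:ratio}) and the claim, and hence also in $L^1$. Averaging over $(x_1,u_1,u_2)$ gives $\tilde\psi_k(x,u)-f_k(x)\to0$ in $L^1(D_R)$, where
$$f_k(x)=\frac{\bar\omega}{\pi}\int_{D_1}\tilde\psi_k+\frac{\omega}{\pi}\int_{\{|y-\bar\omega x|<1\}\times I}\tilde\psi_k .$$
The functions $f_k$ are uniformly bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem and a diagonal argument in $R$, a subsequence of $\psi_k(x,u)$ converges almost everywhere to a continuous function $f(x)$.

\emph{The limit.} By (\ref{eq:ratio}) and continuity, $f(\bar\omega x+\omega y)=\bar\omega f(x)+\omega f(y)$ for all $x,y$. Setting $x=0$ and then $y=0$ shows that $f-f(0)$ commutes with multiplication by $\omega$ and $\bar\omega$, and therefore is additive. Being continuous, it is complex linear. It is non-zero, since otherwise $r_k\to0$. Composing with $f^{-1}$ finishes the proof.
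\end{proof}

Fix a Riemannian distance $d$ on $\F$ and the spherical measure on $\PP^1$, and put
$$\dist(\mu,\nu)=\int_{\PP^1}\int_\F d(F,\nu(\xi))\,d\mu_\xi(F)\,d\xi=\int_{\PP^1\times I}d(\varphi(\xi,u),\nu(\xi))\,d\xi\,du .$$

\begin{pro}\label{pro:stability}
For every $\eta>0$ there are a compact set $K\subset H$ and $\varepsilon>0$, depending only on $n$ and $\eta$, with the following property. If a field $\mu$ satisfies $\int_K\delta_\mu\le\varepsilon$, then $\dist(g\mu,\nu)<\eta$ for some $g\in G$.
\end{pro}

\begin{proof}
If not, there are fields $\mu^k$ with $\delta_{\mu^k}\to0$ in $L^1_{\mathrm{loc}}(H)$ and $\dist(g\mu^k,\nu)\ge\eta$ for all $g$ and $k$. Choose parametrisations $\varphi_k$. We reach a contradiction by finding a subsequence and $g_k\in G$ with $g_k\varphi_k(\xi,u)\to\nu(\xi)$ almost everywhere. In doing so we may replace $\varphi_k$ by a $G$--translate depending on $k$. As $\nu$ is equivariant, we may also precompose all the $\varphi_k$ with one element of $H$.

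\emph{A vertex at infinity.} Since $B_n\le d_nv_3$, we may pass to a subsequence such that
$$B_n\big(\varphi_k(q\infty,u_0),\varphi_k(q0,u_1),\varphi_k(q1,u_2),\varphi_k(q\omega,u_3)\big)\to d_nv_3$$
for almost every $(q,u_0,\dots,u_3)\in H\times I^4$. By Fubini's theorem, there are a value of $u_0$ and a left coset of the stabiliser of $\infty$ on which this holds for almost all values of the remaining variables. After precomposing, we may assume that this coset is the stabiliser itself. After translating, we may assume that $\varphi_k(\infty,u_0)=\nu(\infty)$. Then
$$B_n\big(\nu(\infty),\varphi_k(p_1),\varphi_k(p_2),\varphi_k(p_3)\big)\to d_nv_3$$
for almost every triangle. Let $P\subset G$ be the stabiliser of $\nu(\infty)$. By Lemma~\ref{lem:nearly}, for almost every triangle there are $b_k\in P$, depending on the triangle, such that
\begin{equation}\label{eq:bk}
b_k\varphi_k(p_i)\to\nu(x_i)\qquad(i=1,2,3).
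\end{equation}

\emph{Simple roots.} Choose a basis of $\C^n$ in which $P$ is upper triangular, the diagonal subgroup $A$ fixes $\nu(0)$, and $\nu(x)=\exp(xE)\nu(0)$. Here $E$ has ones on the superdiagonal and zeros elsewhere. Write $P=UA$, with $U$ unipotent. Identify $U$ with the open set $U\nu(0)\subset\F$. Then $vt\in UA$ acts by $\theta\mapsto v\,t\theta t^{-1}$.

For $1\le j\le n-1$, let $\psi^j\colon U\to\C$ be the $(j,j+1)$ entry, and let $\alpha_j\colon A\to\C^*$ be the corresponding simple root. Each $\psi^j$ is a homomorphism, $\psi^j(\exp xE)=x$, and
\begin{equation}\label{eq:affine}
\psi^j(v\,t\theta t^{-1})=\psi^j(v)+\alpha_j(t)\,\psi^j(\theta).
\end{equation}
The map $(\alpha_1,\dots,\alpha_{n-1})\colon A\to(\C^*)^{n-1}$ is an isomorphism. So any $(n-1)$--tuple of invertible affine maps of $\C$ arises in (\ref{eq:affine}) from an element of $P$.

By (\ref{eq:bk}), for almost every $p\in\Omega$ we can write $\varphi_k(p)=\theta_k(p)\nu(0)$ with $\theta_k(p)\in U$ for all large $k$. Put $\theta_k(p)=1$ when this is not possible. By (\ref{eq:bk}) and (\ref{eq:affine}), each sequence $\psi^j\circ\theta_k$ satisfies the hypothesis of Lemma~\ref{lem:planar}. After passing to a subsequence and translating $\varphi_k$ by elements of $P$, we therefore have
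\begin{equation}\label{eq:roots}
\psi^j(\theta_k(x,u))\to x\qquad\text{almost everywhere, for all } j.
\end{equation}
Property (\ref{eq:bk}) persists, with new elements $b_k$.

\emph{The whole flag.} Take a triangle with $x_1\ne x_2$ for which (\ref{eq:bk}) and (\ref{eq:roots}) hold, and write $b_k=v_kt_k\in UA$. Then (\ref{eq:bk}) gives
$$t_k\,\theta_k(p_1)^{-1}\theta_k(p_2)\,t_k^{-1}\to\exp((x_2-x_1)E).$$
Applying $\psi^j$ and using (\ref{eq:roots}), we find $\alpha_j(t_k)\to1$ for every $j$. Hence $t_k\to1$, and
$$\theta_k(p_1)^{-1}\theta_k(p_2)\to\exp((x_2-x_1)E)$$
for almost every pair $(p_1,p_2)$. Fix $p_1$ such that this holds for almost every $p_2$. The elements $g_k=\exp(x_1E)\,\theta_k(p_1)^{-1}$ then satisfy $g_k\varphi_k(x,u)\to\nu(x)$ almost everywhere.
\end{proof}

The next lemma compares the normalisations of a field seen from two frames.

\begin{lem}\label{lem:compare}
Let $Q\subset H$ be compact, and let $\mathcal U\subset G$ be a neighbourhood of the identity. There is $\eta>0$ such that, for all fields $\mu$ and all $q\in Q$ and $g\in G$,
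$$\dist(\mu,\nu)<\eta\quad\text{and}\quad\dist(g\,q^*\mu,\nu)<\eta\qquad\Longrightarrow\qquad g\,\pi_n(q)\in\mathcal U.$$
\end{lem}

\begin{proof}
Otherwise there are counterexamples $(\mu^k,q_k,g_k)$ in which both distances tend to zero and $q_k\to q$. Let $\varphi_k$ parametrise $\mu^k$. The elements of $Q$ distort spherical measure by a bounded factor. So, along a subsequence and for almost every $(\xi,u)$,
$$\varphi_k(q_k\xi,u)\to\nu(q\xi)\qquad\text{and}\qquad g_k\varphi_k(q_k\xi,u)\to\nu(\xi).$$
Choose three such points with distinct $\xi$. Near a triple of distinct Veronese flags, the projective frame used in Lemma~\ref{lem:nearly} depends continuously and equivariantly on the triple. It follows that $g_k\to\pi_n(q)^{-1}$. Thus $g_k\pi_n(q_k)\to1$, a contradiction.
\end{proof}


\section{The volume differential}\label{sec:differential}

In this section $M$ is cusped. Choose generators $\mer_i,\lon_i$ of $\pi_1(T_i)$, compatibly with the boundary orientation. We use the following standard facts; see \cite{si} for background. Irreducible characters form a Zariski open subset of the character variety. Over this subset, the fibres of the quotient map are the conjugacy classes, and the quotient map is open in the classical topology. The characters of the representations that lift to $SL_n(\C)$ form an open and closed subset of $\X(M,G)$, which contains $\chi_0$.

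\begin{lem}\label{lem:local}
The map $r$ is injective on a classical neighbourhood of $\chi_0$ in $\X(M,G)$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{mp}, the coefficients of the characteristic polynomials of $\mer_1,\dots,\mer_h$ are local coordinates on $\X(M,SL_n(\C))$ at the character of $\tilde\rho_0$. Two characters near $\chi_0$ have representatives with lifts near $\tilde\rho_0$. If they have the same image under $r$, then the eigenvalues of $\mer_i$ in the two lifts agree up to a common factor, which is an $n$--th root of unity. Both traces are close to $\tr\tilde\rho_0(\mer_i)=\pm n$, so this factor is $1$. The lifts therefore have the same character.
\end{proof}

The following generalises Hodgson's formula for $n=2$. It is stated in \cite{pp} for $SL_n(\C)$, together with the remark that it holds unchanged for the adjoint group.

\begin{thm}[Pitsch--Porti \cite{pp}, Theorem 1]\label{thm:variation}
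Let $\rho_t\colon\Gamma\to G$ be a differentiable path of representations. Suppose that $\rho_t(\lon_i)=C_i\exp(a_i)C_i^{-1}$ and $\rho_t(\mer_i)=C_i\exp(b_i)C_i^{-1}$, where $C_i(t)\in SL_n(\C)$ and the upper triangular matrices $a_i(t),b_i(t)\in\mathfrak{sl}_n(\C)$ are differentiable in $t$. Then $\Vol(\rho_t)$ is differentiable, and its derivative is a fixed normalising constant times
$$\sum_{i=1}^h\tr\big(\operatorname{Re}b_i\,\operatorname{Im}\dot a_i-\operatorname{Re}a_i\,\operatorname{Im}\dot b_i\big).$$
\end{thm}

For the geometric component, the next statement is due to Dunfield \cite{du} and Klaff and Tillmann \cite{kt} when $n=2$, and to Guilloux \cite{gu} in general. We need it for subvarieties.

\begin{pro}\label{pro:factors}
Let $Z\subseteq\X(M,G)$ be an irreducible subvariety containing $\chi_0$, and let $Y$ be the Zariski closure of $r(Z)$. There is a dense Zariski open set $Y'\subseteq Y$ such that $Z'=Z\cap r^{-1}(Y')$ consists of irreducible characters, $r\colon Z'\to Y'$ is a finite covering, and $\Vol$ is constant on its fibres.
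\end{pro}

\begin{proof}
Consider the variety of tuples $(\tilde\rho,F_1,\dots,F_h)$, where $\tilde\rho\colon\Gamma\to SL_n(\C)$ induces a character in $Z$ and the flag $F_i$ is fixed by $\tilde\rho(\pi_1(T_i))$. It maps onto $Z$, because the characters in the connected set $Z$ lift and commuting matrices fix a flag. By generic smoothness, this map has local holomorphic sections over a dense Zariski open set $Z_1\subseteq Z$. We may take $Z_1$ to be smooth and to consist of irreducible characters.

Such a section gives holomorphic functions $m_{ij}$ and $l_{ij}$, the eigenvalues of $\tilde\rho(\mer_i)$ and $\tilde\rho(\lon_i)$ on $F_i^j/F_i^{j-1}$. Locally we can triangularise these two matrices holomorphically. We can then take commuting upper triangular logarithms, using a branch of the logarithm near their spectra. Subtracting constant scalars makes the logarithms traceless without changing their exponentials in $G$. By Theorem~\ref{thm:variation}, the derivative of $\Vol$ along any smooth path in the domain of the section is given by a fixed multiple of
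\begin{equation}\label{eq:form}
\sum_{i=1}^h\sum_{j=1}^n\big(\log|m_{ij}|\,d\arg l_{ij}-\log|l_{ij}|\,d\arg m_{ij}\big).
\end{equation}

By Lemma~\ref{lem:local}, $\dim Y=\dim Z$. So there is a smooth, dense Zariski open set $Y'\subseteq Y$ such that $Z'\subseteq Z_1$ and $Z'\to Y'$ is a finite covering. Consider two sheets over a small ball in $Y'$. At each point of the ball and for each $i$, the two lists of pairs $(m_{ij},l_{ij})$ agree up to reordering and multiplication by one pair of $n$--th roots of unity. There are finitely many such operations and the functions are holomorphic, so a single choice works on the whole ball. These operations do not change (\ref{eq:form}). Hence the change of $\Vol$ along a lift of a smooth path in $Y'$ does not depend on the lift.

Some power of any loop in $Y'$ lifts to a loop. The change of $\Vol$ along any lift of a loop is therefore zero. Since $Z'$ is connected, any two points of a fibre are joined by such a lift.
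\end{proof}


\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Here $G=PGL_n(\C)$. We begin with the second part. Let $\mu^k$ be a $\rho_k$--equivariant field. Any compact subset of $H$ maps to $\Gamma\backslash H$ with bounded multiplicity, so (\ref{eq:defect}) gives $\delta_{\mu^k}\to0$ in $L^1_{\mathrm{loc}}(H)$. By Proposition~\ref{pro:stability}, we may conjugate $\rho_k$ and translate $\mu^k$ so that $\dist(\mu^k,\nu)\to0$. For $\gamma\in\Gamma$ we have $\rho_k(\gamma)^{-1}\gamma^*\mu^k=\mu^k$. Lemma~\ref{lem:compare} now shows that $\rho_k(\gamma)^{-1}\pi_n(\gamma)\to1$, as required.

For the first part, fix compact neighbourhoods $Q\subset H$ and $\mathcal U\subset G$ of the identity. Take $\eta$ from Lemma~\ref{lem:compare}, and then $K$ and $\varepsilon$ from Proposition~\ref{pro:stability}. Fix a point $o\in\mathbb H^3$ and a number $\lambda>0$ below the Margulis constant. Call $a\in H$ \emph{thick} if every non-trivial element of $\Gamma$ moves $ao$ by at least $\lambda$. The thick points of $\mathbb H^3$ form the complement of a locally finite family of open tubes and horoballs with disjoint closures. So the set of thick elements is non-empty, path connected and $\Gamma$--invariant.

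If $a$ is thick, then the balls of radius $\lambda/2$ about the points of $\Gamma ao$ are disjoint. Comparing volumes, we see that $aK\to\Gamma\backslash H$ has multiplicity at most some number $C$ depending only on $K$ and $\lambda$. Put $\varepsilon_n=\varepsilon/(Cv_3)$. This does not depend on $M$.

Suppose $\Vol(\rho)\ge\Vol(\rho_0)-\varepsilon_n$, and let $\mu$ be a $\rho$--equivariant field. For thick $a$, formula (\ref{eq:defect}) gives
$$\int_K\delta_{a^*\mu}=\int_{aK}\delta_\mu\le Cv_3\varepsilon_n=\varepsilon.$$
So there is $g_a\in G$ with $\dist(g_a\,a^*\mu,\nu)<\eta$. By equivariance, we may choose these elements so that $g_{\gamma a}=g_a\rho(\gamma)^{-1}$ for $\gamma\in\Gamma$. If $a$ and $aq$ are thick and $q\in Q$, then Lemma~\ref{lem:compare}, applied to the field $g_a\,a^*\mu$, shows that $g_{aq}g_a^{-1}$ lies in the compact set $S=\mathcal U\,\pi_n(Q)^{-1}$.

Fix a thick element $a$. For each $\gamma\in\Gamma$ there is a chain of thick elements $a=a_0,\dots,a_N=\gamma a$ with $a_i^{-1}a_{i+1}\in Q$. Its length $N$ does not depend on $\rho$, and
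$$g_a\rho(\gamma)^{-1}g_a^{-1}=g_{\gamma a}g_a^{-1}\in S^N.$$
Applying this to a finite generating set of $\Gamma$ confines $g_a\rho g_a^{-1}$ to a compact set that is independent of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a point of $Z$ \emph{solitary} if no other point of $Z$ has the same image under $r$. The map $r|_Z$ is birational onto its image if and only if the solitary points are Zariski dense, and in that case they contain a dense Zariski open set.

\emph{Type $A$.} Let $G=PGL_n(\C)$, and take $Z'\to Y'$ from Proposition~\ref{pro:factors}. Suppose this covering has more than one sheet. Since $Z'$ is dense in $Z$ in the classical topology, there are $\chi_k\in Z'$ converging to $\chi_0$. Choose $\chi_k'\in Z'$ with $\chi_k'\ne\chi_k$ and $r(\chi_k')=r(\chi_k)$. The characters $\chi_k$ have representatives converging to $\rho_0$, so Proposition~\ref{pro:factors} and Lemma~\ref{lem:continuous} give
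$$\Vol(\chi_k')=\Vol(\chi_k)\to\Vol(\rho_0).$$
By Theorem~\ref{thm:gap}(2), $\chi_k'\to\chi_0$. This contradicts Lemma~\ref{lem:local}, so there is only one sheet.

\emph{Types $B$, $C$ and $G_2$.} Here $G$ is the stabiliser in $PGL_n(\C)$ of a point $[\tau]\in\PP(V)$. For type $B$, $n$ is odd and $V=S^2\C^n$. For type $C$, $n$ is even and $V=\Lambda^2\C^n$. For $G_2$, $n=7$ and $V=\Lambda^3\C^7$. The principal homomorphism of $G$ is $\pi_n$, and the $SL_2(\C)$--invariant vectors in $V$ are the multiples of $\tau$. The last fact is Schur's lemma in the first two cases. In the third, the weights $0$ and $2$ have multiplicities $5$ and $4$.

We claim that every $\rho\colon\Gamma\to G$ close to $\rho_0$ fixes no point of $\PP(V)$ other than $[\tau]$. Otherwise there are representations converging to $\rho_0$, each preserving a projective line through $[\tau]$. In the limit, $\rho_0$ preserves such a line. As $\Gamma$ is Zariski dense, $SL_2(\C)$ then preserves a plane containing $\tau$. By complete reducibility it acts trivially on this plane, a contradiction.

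Let $\iota\colon\X(M,G)\to\X(M,PGL_n(\C))$ be the natural map. A character $\chi$ close to $\chi_0$ has a representative $\rho$ close to $\rho_0$, which is irreducible in $PGL_n(\C)$. If $\iota(\chi')=\iota(\chi)$, then $\chi'$ is represented by $g\rho g^{-1}$ for some $g\in PGL_n(\C)$. So $\rho$ fixes $g^{-1}[\tau]$. By the claim, $g\in G$, and hence $\chi'=\chi$.

The closure of $\iota(Z)$ is an irreducible subvariety through the geometric character. By the type $A$ case, it has a dense Zariski open set $O$ of solitary points. Every $\chi\in Z\cap\iota^{-1}(O)$ close to $\chi_0$ is then solitary in $Z$. These points form a non-empty classically open subset of $Z$, which is Zariski dense.

\emph{Products.} If $G=\prod G_s$ with each $G_s$ simple, then $\X(M,G)=\prod\X(M,G_s)$, compatibly with $r$. The closure $Z_s$ of the projection of $Z$ to $\X(M,G_s)$ is irreducible and contains the geometric character. A generic point of $Z$ projects to a solitary point of each $Z_s$, and is therefore solitary.
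\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sl}]
Let $\Lambda\subseteq H^1(M,\Z_n)$ be the group of classes that vanish on $\partial M$ and preserve $\widetilde Z$. Let $Z$ be the closure of the image of $\widetilde Z$ in $\X(M,PGL_n(\C))$. Every element of $\Gamma$ is trivial, parabolic or loxodromic, and so has non-zero trace under $\tilde\rho_0$. Using Theorem~\ref{thm:main}, we see that a generic $\tilde\chi\in\widetilde Z$ has the following properties:
\begin{enumerate}
\item it is irreducible, and its image is solitary in $Z$;
\item if $\sigma\in H^1(M,\Z_n)$ and $\sigma\tilde\chi\in\widetilde Z$, then $\sigma\widetilde Z=\widetilde Z$;
\item it has non-zero trace on a fixed finite generating set of $\Gamma$ containing all $\mer_i$ and $\lon_i$.
\end{enumerate}
Suppose $\tilde\chi'\in\widetilde Z$ has the same restriction to $\partial M$ as $\tilde\chi$. By (1), $\tilde\chi'=\sigma\tilde\chi$ for some $\sigma\in H^1(M,\Z_n)$. By (2) and (3), $\sigma\in\Lambda$. Conversely, the orbit $\Lambda\tilde\chi$ lies in the fibre through $\tilde\chi$, and it has $|\Lambda|$ elements by (3). So the degree is $|\Lambda|$.

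By Poincar\'e--Lefschetz duality, the image of $H^1(M,\Z_n)$ in $H^1(\partial M,\Z_n)\cong\Z_n^{2h}$ is its own annihilator under the cup product, and so has order $n^h$. The kernel of this map has order $n^{-h}|H^1(M,\Z_n)|$ and contains $\Lambda$.
\end{proof}


\end{document}
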